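\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\newcommand{\ab}{\operatorname{ab}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sE}{\mathscr{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Cutoff and the spectral gap on finite nilpotent groups}
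\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hermon, Huang and Salez conjectured that, for random walks of logarithmic degree on nilpotent groups of bounded step, cutoff is equivalent to the product condition. We decide both implications. One is true in every degree: adapting the path swapping idea of Diaconis and Hough, we show that on a group of step $L$ the relaxation time is $O(4^L)$ times that of the abelianization, and this bound is best possible. The other is false: there are Cayley graphs of 2-step nilpotent groups which are expanders of degree $O(\log |G|)$ and do not have cutoff.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a non-trivial finite nilpotent group, with lower central series
\begin{equation}
G = G_1 > G_2 > \cdots > G_L > G_{L+1} = \{\id\}, \qquad G_{k+1} = [G_k, G].
\end{equation}
The integer $L$ is the step of $G$, and $G_{\ab} = G/G_2$ is the abelianization. Let $\mu$ be a probability measure whose support generates $G$. The random walk $X_t$ starts at $\id$ and, at rate one, is multiplied on the right by an independent sample from $\mu$. With $U$ the uniform measure, set
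\begin{equation}
d(t) = \|\Prob(X_t \in \cdot) - U\|_{\TV}, \qquad \tmix = \inf\left\{t : d(t) \leq \tfrac14\right\}.
\end{equation}
The relaxation time $\trel(\mu)$ is the reciprocal of the spectral gap of $\mu_{\sym}(h) = \frac12(\mu(h) + \mu(h^{-1}))$.

A sequence of walks has \emph{cutoff} if there are times $T$ such that $d((1-\delta)T) \to 1$ and $d((1+\delta)T) \to 0$ for each $0<\delta<1$. It satisfies the \emph{product condition} if $\trel = o(\tmix)$. The second property is usually much easier to check than the first, and one would like to know when they agree.

Write $\mu_{\ab}$ for the image of $\mu$ in $G_{\ab}$. Let $m$ be the number of atoms of $\mu_{\ab,\sym}$ and let $\mu_*$ be the mass of the smallest. Hermon, Huang and Salez \cite{HHS26} prove that, as $|G| \to \infty$, cutoff is equivalent to the product condition provided that
\begin{equation}\label{DC}
m \leq \frac{\log |G_{\ab}|}{5 \max(\log\log |G|, L) + \log \frac{1}{m\mu_*}}.
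\end{equation}
They propose that the $\log\log$ can be removed.

\begin{conjecture}[{\cite[Conjecture 1]{HHS26}}]
For a sequence of nilpotent groups of bounded step with $|G| \to \infty$ and $1/\mu_* = O(\log |G_{\ab}|)$, the product condition is necessary and sufficient for cutoff.
\end{conjecture}

Blachar, Hermon and Salez \cite{BHS26} have proved this for abelian groups. We show that sufficiency fails in step 2, even for simple random walk on an expander.

\begin{theorem}\label{expander_theorem}
There are 2-step nilpotent groups $G$, with $|G| \to \infty$, and generating sets $S \subset G$ consisting of involutions, for which the uniform measure $\mu$ on $S$ has the following properties.
\begin{enumerate}
\item[i.] \emph{Logarithmic degree.} $1/\mu_* = |S| \asymp \log |G_{\ab}| \asymp \log |G|$.
\item[ii.] \emph{Expansion.} $\trel(\mu) = O(1)$, while $\tmix \asymp \log|G|$.
\item[iii.] \emph{No cutoff.} There are constants $c > 0$ and $0 < t_0 < t_1$ such that
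\begin{equation}
c \leq d(t|S|) \leq 1-c \qquad (t_0 \leq t \leq t_1).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rem}
An abelian Cayley graph with bounded relaxation time has degree at least a constant times the logarithm of its order \cite{AR94}. Thus the degree in Theorem \ref{expander_theorem} has the least order compatible with expansion. Abelian Cayley expanders of logarithmic degree always have cutoff \cite{S24}.
\end{rem}

The necessity half of the conjecture is true, and needs no assumption on the degree. For symmetric $\mu$ this is classical. In general it follows from a comparison of spectral gaps, which also supplies the expansion in Theorem \ref{expander_theorem}. Given a unitary representation $\rho$ of $G$, put
\begin{equation}\label{def_lambda}
\lambda(\rho) = \min_{\|v\| = 1} \frac12 \sum_{s \in G} \mu(s) \|\rho(s) v - v\|^2.
\end{equation}
Then $\trel(\mu)$ is the maximum of $1/\lambda(\rho)$ over non-trivial irreducible $\rho$. Say that $\rho$ has \emph{level} $k$ if it is trivial on $G_{k+1}$ but not on $G_k$.

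\begin{theorem}\label{gap_theorem}
Let $G$ be a finite nilpotent group of step $L$, and let $\mu$ be a probability measure whose support generates $G$. Write $\tau = \trel(\mu_{\ab})$ and $\kappa = 1/\mu_*$. Each irreducible representation $\rho$ of level $k \geq 2$ satisfies
\begin{equation}\label{level_bound}
\frac{1}{\lambda(\rho)} \leq 720 \cdot 4^k \min\left(\tau,\; \tau^{\frac1k}\kappa^{1 - \frac1k}\right).
\end{equation}
Consequently, for an absolute constant $C$,
\begin{equation}\label{gap_bound}
\tau \leq \trel(\mu) \leq \max\left(\tau,\; C\, 4^L \min(\tau, \kappa)\right).
\end{equation}
Along any sequence of groups of bounded step, cutoff implies the product condition.
\end{theorem}

\begin{rem}
In \cite{HHS26} it is proved that $\trel(\mu) = \tau$ for large groups satisfying (\ref{DC}), and that in general
\[
\trel(\mu) \leq \max\left(\tau, \; C m^2\left(64^L \kappa + m^2\kappa^2\right)\right).
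\]
A second conjecture of that paper bounds the ratio $\trel(\mu)/\tau$ in terms of the step when (\ref{DC}) fails. Theorem \ref{gap_theorem} gives such a bound, with the best possible growth in $L$. Indeed, the dihedral group of order $2^{L+1}$ has step $L$, and its Cayley graph on two generating reflections is a cycle. There $\tau = 1$, $\kappa = 2$ and $\trel(\mu) \geq 2 \cdot 4^L/\pi^2$.
\end{rem}

\begin{rem}
In bounded step, Cayley graphs therefore expand if and only if their abelianizations do. For instance, $O(\log |G_{\ab}|)$ random elements typically give an expander, in place of the $O(\log |G|)$ of \cite{AR94}.
\end{rem}

\begin{rem}
For the standard walk on unitriangular matrices of fixed size modulo $p$, one has $\tau \asymp p^2$ and $\kappa \asymp 1$. Then (\ref{level_bound}) has order $p^{2/k}$, which is the time found in \cite{DH21} for the entries of the $k$th diagonal.
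\end{rem}

The parameter $\mu_*$ does not see how $\mu$ is distributed within the cosets of $G_2$. If this freedom is used, the product condition stops being sufficient as soon as (\ref{DC}) is relaxed by a constant factor.

\begin{theorem}\label{threshold_theorem}
There are 2-step nilpotent groups $G$, with $|G| \to \infty$, and symmetric measures $\mu$ which satisfy the product condition and
\begin{equation}
m \asymp \frac{1}{\mu_*} \asymp \frac{\log |G_{\ab}|}{\log\log |G|},
\end{equation}
such that $d(s\,\tmix) \to 4^{-s}$ for every $s > 0$.
\end{theorem}

\begin{rem}
This locates the threshold, up to a constant, in terms of $m$ and $\mu_*$. We do not know whether the product condition gives cutoff for simple random walks of bounded step whose full degree $|S|$ is $o(\log |G_{\ab}|)$.
\end{rem}

Theorem \ref{gap_theorem} rests on an observation of Diaconis and Hough \cite{DH21}. Exchanging two segments of a word keeps its image in $G_{\ab}$ fixed and moves the product by a commutator. With $k-1$ nested exchanges, only a multilinear term in $G_k/G_{k+1}$ is left. For Theorem \ref{gap_theorem} we take segments about as long as the relaxation time of the abelianization. These are long enough to produce a large central phase, and too short to move a vector of low energy.

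For Theorem \ref{expander_theorem} we arrange that exchanges across an ordinary generator create a bounded amount of randomness in the center, whereas exchanges across a few special generators create an amount proportional to $\log |G|$. The time of mixing then depends on whether the special generators have appeared. The difficulty is that expansion forces each special generator to be a product of ordinary ones, and forces the ordinary ones to satisfy many relations. These demands are reconciled by multiplying functions on a curve with many rational points. One Fourier estimate, in Lemma \ref{central_lemma}, is written as an average over swaps, as in \cite{DH21}.

\section*{History}
For nilpotent groups of bounded step with a bounded number of generators, Diaconis and Saloff-Coste \cite{DS94} show that the mixing and relaxation times of simple random walk are both of order the squared diameter, so that there is no cutoff. The reduction to the abelianization for growing generating sets is due to Hermon and Huang \cite{HH24} and was sharpened in \cite{HHS26}, which is the work closest to ours. The proofs there use bounds on the word length of iterated commutators. Estimating the displacement of a unit vector by commutators is also a standard device in the study of Kazhdan constants, see \cite{EJ10}.

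The product condition was proposed as a criterion for cutoff by Peres. Counterexamples of Aldous and Pak are described in \cite[Chapter 18]{LP17}. Pak's example adds a rare jump to the uniform distribution, and Theorem \ref{threshold_theorem} is a direct adaptation of it. Theorem \ref{expander_theorem} may be viewed as simulating such a jump with boundedly many generators. On abelian Cayley graphs of degree $m$, Salez \cite{S24} proves cutoff whenever $(\trel \log m)^2 = o(\tmix)$. The product condition alone can fail to give cutoff on cyclic groups once $m/\log|G| \to \infty$ \cite{BHS26}.

Ramanujan graphs have cutoff \cite{LP16}, and there are non-transitive expanders of bounded degree which do not \cite{LS11}. Levin and Peres \cite{LP17} ask about transitive expanders of bounded degree. Theorem \ref{expander_theorem} says nothing about that case, but shows that the answer is negative in logarithmic degree.

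Path swapping was introduced in \cite{DH21}, and was developed for local limit theorems on nilpotent Lie groups in \cite{H19, BB23}. Conditioning on one family of generators, so that the rest of the walk becomes linear, is taken from Peres and Sly \cite{PS13}. The use of curves to express a large bilinear map through few maps of rank one goes back to Chudnovsky and Chudnovsky \cite{CC88}.

\section*{Notation and conventions}
Commutators are $[h, h'] = hh'h^{-1}h'^{-1}$, and $[h_1, \ldots, h_k]$ stands for $[[h_1, \ldots, h_{k-1}], h_k]$. A character of a group is a homomorphism to the unit circle. For a character $\psi$, formula (\ref{def_lambda}) reads
\begin{equation}\label{lambda_character}
\lambda(\psi) = \sum_{a \in G_{\ab}} \mu_{\ab,\sym}(a) (1 - \RE \psi(a)),
\end{equation}
and $\tau$ is the maximum of $1/\lambda(\psi)$ over $\psi \neq 1$.

The dual of a vector space $V$ is $V^*$. When $q$ is a power of 2, $\Tr$ is the trace from $\bF_q$ to $\bF_2$. The characters of an $\bF_q$-vector space $V$ are then $v \mapsto (-1)^{\Tr \eta(v)}$ with $\eta \in V^*$, and only $\eta = 0$ gives the trivial one.

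The letter $U$ denotes the uniform measure on the set under discussion. We write $A \ll B$ for $A = O(B)$, and $A \asymp B$ when both $A \ll B$ and $B \ll A$. An event holds with high probability (w.h.p.) if its probability tends to 1.

\section{Background to Theorems \ref{expander_theorem} and \ref{gap_theorem}}
For a probability measure $\nu$ on a finite abelian group, Cauchy--Schwarz and Parseval give
\begin{equation}\label{upper_bound_lemma}
4\|\nu - U\|_{\TV}^2 \leq \sum_{\psi \neq 1} |\hat{\nu}(\psi)|^2.
\end{equation}

The next lemma records what remains after nested exchanges.

\begin{lemma}\label{multilinear_lemma}
Let $\rho$ be irreducible of level $k \geq 2$. Then
\begin{equation}
\rho([h_1, \ldots, h_k]) = \Phi(h_1, \ldots, h_k) \cdot I,
\end{equation}
where the scalar $\Phi$ is a character of $G_{\ab}$ in each variable separately and is not identically 1.
\end{lemma}

\begin{proof}
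The group $\rho(G_k)$ is central in $\rho(G)$, so it consists of scalars by Schur's lemma. The iterated commutator induces a multilinear map $G_{\ab}^k \to G_k/G_{k+1}$ whose values generate the target, and $\rho$ is non-trivial on $G_k$.
\end{proof}

\subsection{Curves with many points}
The following is due to Ihara and to Tsfasman, Vl\u{a}du\c{t} and Zink. An explicit construction is in \cite{GS95}; see also \cite[Chapter 7]{St09}.

\begin{proposition}\label{curve_proposition}
If the prime power $q$ is a square, there are smooth, projective, absolutely irreducible curves over $\bF_q$ of genus $g \to \infty$ having $(\sqrt{q} - 1 + o(1))g$ rational points.
\end{proposition}

Let $P_\infty, P_1, \ldots, P_n$ be distinct rational points on a curve of genus $g$. Let $\sL(e)$ be the space of rational functions with no pole other than one of order at most $e$ at $P_\infty$. It contains the constants, and $\sL(e) \sL(e') \subset \sL(e+e')$. Write $\ev_j$ for the functional $f \mapsto f(P_j)$.

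\begin{lemma}\label{RR_lemma}
Let $e \geq 2g-1$ and $J \subset \{1, \ldots, n\}$.
\begin{enumerate}
\item[i.] $\dim \sL(e) = e + 1 - g$.
\item[ii.] At most $q^{e+1-|J|}$ non-zero $f \in \sL(e)$ vanish at every $P_j$, $j \in J$. If $|J| > e$ there are none.
\item[iii.] If $|J| \leq e + 1 - 2g$, then the $\ev_j$, $j \in J$, are linearly independent on $\sL(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Riemann--Roch space of a divisor $D$ has dimension 0 if $\deg D < 0$, at most $\deg D + 1$ if $\deg D \geq 0$, and exactly $\deg D + 1 - g$ if $\deg D \geq 2g-1$, see \cite[Chapter 1]{St09}. Apply this to $eP_\infty$ and to $eP_\infty - \sum_{j \in J} P_j$.
\end{proof}

\section{Proof of Theorem \ref{gap_theorem}}
We begin with Theorem \ref{gap_theorem}, since it is used in the other two proofs. Fix $\rho$ irreducible of level $k \geq 2$, and let $\Phi$ be as in Lemma \ref{multilinear_lemma}. Put $\lambda = \lambda(\rho)$. This is the least eigenvalue of the self-adjoint operator $I - \sum_s \mu_{\sym}(s)\rho(s)$. Let $v$ be a corresponding unit eigenvector, and define
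\begin{equation}
|h| = \|\rho(h) v - v\|.
\end{equation}
Since $\rho$ is unitary, $|hh'| \leq |h| + |h'|$ and $|h^{-1}| = |h|$.

The first lemma bounds the cost of nested exchanges.

\begin{lemma}\label{swap_lemma}
If $|\Phi(h_1, \ldots, h_k) - 1| \geq \frac12$, then
\begin{equation}
\max_i |h_i|^2 \geq \frac{1}{9 \cdot 4^k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R = \max_i |h_i|$. A single exchange costs $|[h,h']| \leq 2|h| + 2|h'|$. By induction, $|[h_1, \ldots, h_k]| \leq (3 \cdot 2^{k-1} - 2)R$. The left side equals $|\Phi(h_1, \ldots, h_k) - 1|$, so that $\frac12 \leq \frac32 \cdot 2^k R$.
\end{proof}

The second lemma finds a segment of the walk which is detected by a given character and barely moves $v$.

\begin{lemma}\label{segment_lemma}
For each character $\psi \neq 1$ there is $h \in G$ with
\begin{equation}
|\psi(h) - 1| \geq \frac12, \qquad |h|^2 \leq \frac{8\lambda}{\lambda(\psi)}.
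\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the position at time $T = 1/\lambda(\psi)$ of the walk driven by $\mu_{\sym}$. Then $\E[\rho(H)]v = e^{-T\lambda}v$ and $\E[\psi(H)] = e^{-1}$. Hence
\begin{equation}
\E\left[|H|^2\right] = 2(1 - e^{-T\lambda}) \leq 2T\lambda, \qquad \E\left[|\psi(H)-1|^2\right] = 2(1 - e^{-1}) > \frac54.
\end{equation}
As $|\psi - 1|^2 \leq 4$, the event $|\psi(H) - 1| \geq \frac12$ has probability at least $\frac14$. Conditional on it, the mean of $|H|^2$ is at most $8T\lambda$.
\end{proof}

\subsection{Segments of length $\tau$}
We choose $h_1, \ldots, h_k$ in turn. Suppose that $\Phi(h_1, \ldots, h_{i-1}, \cdot, \ldots, \cdot)$ is not identically 1, as is the case for $i = 1$. Fix the last $k-i$ variables so that it is a non-trivial character $\psi$ of the $i$th variable, and let $h_i$ be given by Lemma \ref{segment_lemma}. Then $|h_i|^2 \leq 8\lambda\tau$, and $\Phi(h_1, \ldots, h_i, \cdot, \ldots, \cdot)$ is again not identically 1. At the last stage $|\Phi(h_1, \ldots, h_k) - 1| \geq \frac12$. Lemma \ref{swap_lemma} now gives
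\begin{equation}\label{first_bound}
\frac{1}{\lambda} \leq 72 \cdot 4^k \tau.
\end{equation}
This proves (\ref{level_bound}) when $\tau \leq \kappa$.

\subsection{Segments adapted to the frequency}
Now let $\tau > \kappa$. Since $\sum_s \mu_{\sym}(s)|s|^2 = 2\lambda$, each atom of $\mu_{\ab,\sym}$ has a lift $s \in G$ with $|s|^2 \leq 2\lambda\kappa$. The atoms generate $G_{\ab}$. Hence there are such lifts $s_1, \ldots, s_{k-1}$ for which
\begin{equation}
\psi = \Phi(s_1, \ldots, s_{k-1}, \cdot)
\end{equation}
is a non-trivial character. Set
\begin{equation}
r = \max\left(1, (\kappa \lambda(\psi))^{-\frac{1}{2k}}\right) \leq \left(\frac{\tau}{\kappa}\right)^{\frac{1}{2k}}.
\end{equation}

\begin{lemma}\label{amplification_lemma}
There are integers $1 \leq j_1, \ldots, j_{k-1} \leq 2r$ whose product $J$ satisfies $\lambda(\psi^J) \geq (10 \kappa r^2)^{-1}$.
\end{lemma}

\begin{proof}
If $r = 1$ then $\lambda(\psi) \geq 1/\kappa$, and we take every $j_i = 1$. Otherwise $\kappa\lambda(\psi) = r^{-2k}$. Start with every $j_i = \lfloor r \rfloor$, and raise them to $\lfloor r \rfloor + 1$ one at a time. The product at most doubles at each move, so at some stage
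\begin{equation}
\tfrac12 r^{k-1} \leq J \leq r^{k-1}.
\end{equation}
Let $a$ be an atom of $\mu_{\ab,\sym}$, and write $\psi(a) = e^{i\theta}$ with $|\theta| \leq \pi$. By (\ref{lambda_character}),
\begin{equation}
\frac{2\theta^2}{\pi^2} \leq 1 - \cos\theta \leq \kappa\lambda(\psi) = r^{-2k}.
\end{equation}
Thus $|J\theta| \leq \pi$, and therefore
\begin{equation}
1 - \cos J\theta \geq \frac{2J^2\theta^2}{\pi^2} \geq \frac{4J^2}{\pi^2}(1 - \cos\theta).
\end{equation}
Summing over $a$ gives $\lambda(\psi^J) \geq \pi^{-2} r^{2k-2}\lambda(\psi) = (\pi^2\kappa r^2)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap_theorem}]
For $i < k$ take $h_i = s_i^{j_i}$, so that $|h_i|^2 \leq 8\lambda\kappa r^2$. By multilinearity, $\Phi(h_1, \ldots, h_{k-1}, \cdot) = \psi^J$. Lemmas \ref{segment_lemma} and \ref{amplification_lemma} provide $h_k$ with $|\psi^J(h_k) - 1| \geq \frac12$ and $|h_k|^2 \leq 80\lambda\kappa r^2$. By Lemma \ref{swap_lemma},
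\begin{equation}\label{second_bound}
\frac1\lambda \leq 720 \cdot 4^k \kappa r^2 \leq 720 \cdot 4^k \tau^{\frac1k}\kappa^{1-\frac1k}.
\end{equation}
Together with (\ref{first_bound}) this proves (\ref{level_bound}).

The irreducible representations of level 1 are the non-trivial characters, and their contribution to $\trel(\mu)$ is exactly $\tau$. If $\tau \leq \kappa$, then (\ref{gap_bound}) follows from (\ref{first_bound}). Suppose that $\tau > \kappa$ and that $1/\lambda > \tau$ for some $\rho$ of level $k \geq 2$. Replacing $\tau$ by $1/\lambda$ on the right of (\ref{second_bound}) and rearranging,
\begin{equation}
\frac{1}{\lambda} \leq \left(720 \cdot 4^k\right)^{\frac{k}{k-1}}\kappa \leq 16 \cdot 720^2 \cdot 4^k \kappa.
\end{equation}
This proves (\ref{gap_bound}).

Finally, take a character $\psi$ with $\lambda(\psi) = 1/\tau$. Whether or not $\mu$ is symmetric,
\begin{equation}
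e^{-t/\tau} = |\E[\psi(X_t)]| \leq 2d(t).
\end{equation}
If there is cutoff then $d(2\tmix) \to 0$, so $\tau = o(\tmix)$. In bounded step $\trel(\mu) \ll \tau$, and the product condition follows.
\end{proof}

\section{Proof of Theorem \ref{expander_theorem}}
Fix $q = 2^{160}$. Take the curves of Proposition \ref{curve_proposition}, and put
\begin{equation}
n = \tfrac12\sqrt{q}\, g.
\end{equation}
For $g$ large there are distinct rational points $P_\infty, P_1, \ldots, P_n$. Throughout this section $g \to \infty$, and constants may depend on $q$. Define $0 < t_0 < t_1$ by
\begin{equation}\label{def_times}
n(1 - e^{-qt_0}) = 74g, \qquad n(1 - e^{-qt_1}) = 78g.
\end{equation}
These numbers do not depend on $g$. Since $g/n = 2^{-79}$, they satisfy $nqt_0 \leq 75g$ and $t_1 < 1/q$.

\subsection{The group and its generators}
Let
\begin{equation}
V = \sL(104g)^*, \qquad W = \sL(4g), \qquad Z = \sL(100g)^*.
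\end{equation}
These have dimensions $103g+1$, $3g+1$ and $99g+1$. Define a bilinear map $V \times W \to Z$ by
\begin{equation}
(x \cdot y)(f) = x(fy), \qquad f \in \sL(100g).
\end{equation}
The group $G$ is the Heisenberg group of this map. Its elements are triples $[x,y,z] \in V \times W \times Z$, multiplied according to
\begin{equation}\label{mult_rule}
[x,y,z]\,[x',y',z'] = [x+x',\; y+y',\; z+z'+x \cdot y'].
\end{equation}
The commutator of $[x,0,0]$ and $[0,y,0]$ is $[0,0,x\cdot y]$. Taking $y = 1$ shows that $G_2 = Z$. Thus $G$ has step 2, $G_{\ab} = V \times W$, and $\log|G_{\ab}| \asymp \log|G| \asymp g$. Note that
\begin{equation}\label{rank_one}
\ev_j \cdot\, y = y(P_j)\ev_j,
\end{equation}
so the commutators with $[\ev_j,0,0]$ fill only a line in $Z$.

Let $M = C_1 g$, where $C_1$ is the least integer with
\begin{equation}\label{def_M}
C_1 t_0 \geq 450 \cdot 103 \log q.
\end{equation}

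\begin{lemma}\label{bias_lemma}
For $g$ large there is a set $Y \subset W \setminus \{0\}$ of size $M$ such that, for every non-zero $\eta \in W^*$, at least $M/3$ of the $v \in Y$ have $\Tr \eta(v) = 1$.
\end{lemma}

\begin{proof}
Draw $M$ independent uniform elements of $W$. Since $M^2 = o(|W|)$, w.h.p. they are distinct and non-zero. By Hoeffding's inequality, a given $\eta$ fails with probability at most $e^{-M/18}$. By (\ref{def_M}), $q^{3g+1}e^{-M/18} \to 0$.
\end{proof}

Choose disjoint sets $B_1, \ldots, B_{200} \subset \{1, \ldots, n\}$, each of size $g$, and let
\begin{equation}
u_i = \sum_{j \in B_i}\ev_j \in V.
\end{equation}
The set $S$ consists of generators of three kinds.
\begin{enumerate}
\item[i.] \emph{Light.} $[\alpha\ev_j, 0, 0]$, for $1 \leq j \leq n$ and $\alpha \in \bF_q^\times$.
\item[ii.] \emph{Heavy.} $[u_i, 0, 0]$, for $1 \leq i \leq 200$.
\item[iii.] \emph{Transverse.} $[0, v, 0]$, for $v \in Y$.
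\end{enumerate}
All are involutions, because the characteristic is 2. By Lemma \ref{RR_lemma} iii, their images in $G_{\ab}$ are distinct. Hence
\begin{equation}
1/\mu_* = |S| = n(q-1) + 200 + M \asymp g,
\end{equation}
which is assertion i of the theorem.

\begin{lemma}\label{expansion_lemma}
The set $S$ generates $G$, and $\trel(\mu) = O(1)$.
\end{lemma}

\begin{proof}
A non-trivial character of $G_{\ab}$ has the form $(-1)^{\Tr(x(F) + \eta(y))}$, with $F \in \sL(104g)$ and $\eta \in W^*$ not both zero. If $F \neq 0$, then $F(P_j) \neq 0$ for at least $n - 104g \geq n/2$ indices $j$. For each of these, $q/2$ values of $\alpha$ have $\Tr(\alpha F(P_j)) = 1$. If $\eta \neq 0$, Lemma \ref{bias_lemma} applies. Either way the character equals $-1$ on a proportion $\gg 1$ of $S$. So $S$ generates $G_{\ab}$, and therefore the nilpotent group $G$, and $\tau = O(1)$. Now apply Theorem \ref{gap_theorem}.
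\end{proof}

From here on, time is rescaled so that each generator is applied at rate one. Thus $[x_t,y_t,z_t]$ denotes $X_{t|S|}$. We also add, for each $j$, a light step with $\alpha = 0$ at rate one. This does not change the walk.

Let $T_t$ be the set of indices $j$ used by a light step up to time $t$. Each $j$ belongs to $T_t$ independently with probability $1 - e^{-qt}$. Given $T_t$, the sum of the light steps is
\begin{equation}\label{light_sum}
\sum_{j \in T_t}\xi_j \ev_j, \qquad \xi_j \text{ independent and uniform in } \bF_q.
\end{equation}
By (\ref{def_times}) and Chebyshev's inequality, w.h.p.
\begin{equation}\label{size_T}
72g \leq |T_{t_0}| \leq |T_{t_1}| \leq 80g.
\end{equation}
By (\ref{mult_rule}), the central coordinate is
\begin{equation}\label{central_formula}
z_t = \sum_{(s,v)} x_s \cdot v,
\end{equation}
the sum running over the transverse steps $v$ and their times $s \leq t$.

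\subsection{The walk without heavy steps}
In the absence of heavy steps, the walk is still confined to a small set at time $t_1$.

\begin{lemma}\label{lower_lemma}
We have $d(t_1|S|) \geq e^{-200t_1} - o(1)$.
\end{lemma}

\begin{proof}
With probability $e^{-200t_1} - o(1)$, no heavy step occurs by time $t_1$ and $T_{t_1}$ is contained in some set $J$ of size $80g$. On this event, $x_s$ lies in the span of $\{\ev_j : j \in J\}$ in $V$ for all $s \leq t_1$. By (\ref{rank_one}) and (\ref{central_formula}), $z_{t_1}$ lies in the span of the same functionals in $Z$. The number of pairs $(x,z)$ which arise in this way, over all $J$, is at most
\begin{equation}
\binom{n}{80g}q^{160g} \leq \left(\frac{e\sqrt{q}}{160}\right)^{80g}q^{160g} \leq q^{200g}.
\end{equation}
Since $|V||Z| = q^{202g+2}$, the walk lies in a fixed set of uniform measure $o(1)$.
\end{proof}

\subsection{Mixing of the first coordinate}
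The light steps already randomize $V$ at the earlier time $t_0$. The set $T_{t_0}$ is too small for the $\ev_j$ to span $V$, and the shortfall is made up by the randomness of $T_{t_0}$ itself.

\begin{lemma}\label{first_coordinate_lemma}
At time $t_0$, the law of the sum (\ref{light_sum}) is within $o(1)$ of uniform on $V$ in total variation.
\end{lemma}

\begin{proof}
By (\ref{size_T}) we may condition on $|T_{t_0}| = k$, with $72g \leq k \leq 80g$. Let $T, T'$ be independent uniform $k$-element subsets of $\{1, \ldots, n\}$. The Fourier coefficient of (\ref{light_sum}) at $F \in \sL(104g)$ is the probability that $F(P_j) = 0$ for all $j \in T$. Its square is the probability that this holds for all $j \in T \cup T'$. By Lemma \ref{RR_lemma} ii, the sum of the squares over $F \neq 0$ is at most
\begin{equation}
\E\left[q^{104g + 1 - |T \cup T'|}\right] = q^{104g+1-2k}\,\E\left[q^{|T \cap T'|}\right].
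\end{equation}
Given $T$, a subset $A \subset T$ lies in $T'$ with probability at most $(k/n)^{|A|}$. Therefore
\begin{align}
\E\left[q^{|T \cap T'|} \,\middle|\, T\right] &= \sum_{A \subset T}(q-1)^{|A|}\,\Prob(A \subset T') \leq \left(1 + \frac{qk}{n}\right)^k \\ \notag
&\leq \left(161\sqrt{q}\right)^k \leq q^{0.55k},
\end{align}
using $q^{0.05} = 256$. The sum of squares is thus at most $q^{104g+1-1.45k} \leq q^{1 - 0.4g}$, and (\ref{upper_bound_lemma}) completes the proof.
\end{proof}

\subsection{Swapping across the heavy steps}
Divide $[0,t_0]$ into consecutive intervals $I_1, \ldots, I_{200}$ of length $w = t_0/200$. Let $\sE$ be the event that, for every $i$, the heavy generator $u_i$ is applied exactly once in $[0,t_0]$, at a time in the middle third of $I_i$. Its probability
\begin{equation}
\Prob(\sE) = \left(\frac{w e^{-t_0}}{3}\right)^{200}
\end{equation}
is a positive constant.

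Let $\sE'$ be the event that every $I_i$ contains fewer than $g/2$ light steps. The number in each interval is Poisson of mean $nqw \leq 3g/8$, so $\sE'$ holds w.h.p. It is independent of $\sE$. Both events belong to the $\sigma$-algebra $\sF$ generated by the light and heavy steps and their times.

For $s$ in the first third of $I_i$, write $s' = s + 2w/3$ for the corresponding time in the last third. The next lemma shows that the light steps between $s$ and $s'$ cannot cancel the heavy one.

\begin{lemma}\label{non_cancellation_lemma}
Suppose that $\sE \cap \sE'$ occurs, and let $f \in \sL(100g)$ be non-zero. There is an $i$ such that, for every $s$ in the first third of $I_i$, the functional
\begin{equation}
\eta_s(v) = (x_{s'} - x_s)(fv), \qquad v \in W,
\end{equation}
is non-zero.
\end{lemma}

\begin{proof}
Among the $200g$ points indexed by $B_1, \ldots, B_{200}$, the function $f$ has at most $100g$ zeros. Choose $i$ so that $f(P_j) \neq 0$ for at least $g/2$ of the $j \in B_i$. We have
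\begin{equation}
x_{s'} - x_s = u_i + \sum_{j \in J}c_j\ev_j
\end{equation}
for some scalars $c_j$ and some set $J$ with $|J| < g/2$. Putting $c_j = 0$ for $j \notin J$,
\begin{equation}
\eta_s = \sum_{j \in B_i \cup J}\left(\one_{B_i}(j) + c_j\right)f(P_j)\ev_j.
\end{equation}
There is $j \in B_i \setminus J$ with $f(P_j) \neq 0$, and its coefficient is non-zero. As $|B_i \cup J| \leq 2g$, Lemma \ref{RR_lemma} iii shows that these $\ev_j$ are linearly independent on $W = \sL(4g)$.
\end{proof}

\begin{lemma}\label{central_lemma}
On $\sE \cap \sE'$, the law of $(y_{t_0}, z_{t_0})$ given $\sF$ is within $q^{1 - g/2}$ of uniform on $W \times Z$ in total variation.
\end{lemma}

\begin{proof}
Given $\sF$, the transverse steps form a Poisson process of unit intensity on $[0,t_0] \times Y$. For $\eta \in W^*$ and $f \in \sL(100g)$, not both zero, we claim that
\begin{equation}\label{char_fun_bound}
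\left|\E\left[(-1)^{\Tr(\eta(y_{t_0}) + z_{t_0}(f))} \,\middle|\, \sF\right]\right| \leq \exp\left(-\frac{Mt_0}{900}\right).
\end{equation}
If $f = 0$, the left side is at most $\exp(-2Mt_0/3)$ by Lemma \ref{bias_lemma}.

Let $f \neq 0$, and take $i$ from Lemma \ref{non_cancellation_lemma}. We swap transverse steps across the segment of the path which contains $u_i$. To do so, identify each time $s$ in the first third of $I_i$ with $s'$. The transverse steps in the two outer thirds then become a Poisson process $\Pi$ of intensity 2 on the product of the first third with $Y$. Given $\Pi$, its points $(s,v)$ choose independently, and with equal probabilities, between the times $s$ and $s'$.

Condition on $\sF$, on $\Pi$, and on all other transverse steps. This determines $y_{t_0}$. By (\ref{central_formula}), moving the step $(s,v)$ from $s$ to $s'$ adds $\eta_s(v)$ to $z_{t_0}(f)$, whatever the other choices are. Hence the average of the character over the choices has absolute value
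\begin{equation}
\prod_{(s,v) \in \Pi}\frac{1 + (-1)^{\Tr\eta_s(v)}}{2}.
\end{equation}
This vanishes as soon as one point of $\Pi$ has $\Tr\eta_s(v) = 1$. By Lemmas \ref{bias_lemma} and \ref{non_cancellation_lemma}, given $\sF$ the number of such points is Poisson with mean at least
\begin{equation}
2 \cdot \frac{w}{3} \cdot \frac{M}{3} = \frac{Mt_0}{900}.
\end{equation}
This proves (\ref{char_fun_bound}).

There are $q^{102g+2}$ pairs $(\eta,f)$. By (\ref{def_M}), the sum of the squares of the non-trivial Fourier coefficients is at most
\begin{equation}
q^{102g+2}\exp\left(-\frac{Mt_0}{450}\right) \leq q^{2-g}.
\end{equation}
The lemma follows from (\ref{upper_bound_lemma}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{expander_theorem}]
Condition on $\sE$. The light steps are independent of $\sE$, and $x_{t_0}$ is their sum translated by $u_1 + \cdots + u_{200}$. By Lemma \ref{first_coordinate_lemma}, $x_{t_0}$ is within $o(1)$ of uniform. It is $\sF$-measurable, and $\sE'$ holds w.h.p. By Lemma \ref{central_lemma}, the law of $[x_{t_0}, y_{t_0}, z_{t_0}]$ given $\sE$ is therefore within $o(1)$ of uniform on $G$. It follows that
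\begin{equation}
d(t_0|S|) \leq 1 - \Prob(\sE) + o(1).
\end{equation}
Since $d$ is non-increasing, this and Lemma \ref{lower_lemma} give assertion iii for all large $g$. The ratio $t_1/t_0$ is a constant greater than 1, so there is no cutoff.

For assertion ii, Lemma \ref{expansion_lemma} bounds the relaxation time. The standard estimate $d(t) \leq |G|^{1/2}e^{-t/\trel}$ then gives $\tmix \ll \log|G|$. As $e^{-200t_1} > \frac12$, Lemma \ref{lower_lemma} gives $\tmix \geq t_1|S| \gg \log|G|$.
\end{proof}

\section{Proof of Theorem \ref{threshold_theorem}}
Let $r \to \infty$, and let $p$ be an odd prime with $r^{1/4} \leq p \leq 2r^{1/4}$. Take $G = \bF_p^r \times \bigwedge^2\bF_p^r$, with multiplication
\begin{equation}
(x,z)(x',z') = (x+x',\; z+z'+x \wedge x').
\end{equation}
Then $G$ has step 2 and $G_2 = \bigwedge^2\bF_p^r$. Also $\log|G_{\ab}| \asymp r\log r$ and $\log|G| \asymp r^2\log r$.

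Let $\mu_0$ give mass $\frac12$ to $\id$ and mass $\frac{1}{4r}$ to each $(\pm e_i, 0)$, where $e_1, \ldots, e_r$ is the standard basis. With $U_2$ the uniform measure on $G_2$, set
\begin{equation}
\mu = (1-\epsilon)\mu_0 + \epsilon U_2, \qquad \epsilon = r^{-7/4}.
\end{equation}
This measure is symmetric, with $m = 2r+1$ and $\mu_* = (1-\epsilon)/(4r)$. Thus $m \asymp 1/\mu_* \asymp \log|G_{\ab}|/\log\log|G|$.

Index the characters of $G_{\ab}$ by $\xi \in \zed^r$ with $|\xi_i| < p/2$. By (\ref{lambda_character}),
\begin{equation}\label{torus_gap}
\lambda(\xi) = \frac{1-\epsilon}{2r}\sum_{i=1}^r\left(1 - \cos\frac{2\pi\xi_i}{p}\right) \geq \frac{2\|\xi\|^2}{rp^2}.
\end{equation}
Hence $\tau \ll r^{3/2}$, and $\trel(\mu) \ll r^{3/2}$ by Theorem \ref{gap_theorem}.

Fix $\sigma > 0$ and let $t = \sigma/\epsilon$. Write $Q$ for the law at time $(1-\epsilon)t$ of the walk driven by $\mu_0$. As $G_2$ is central, $X_t$ has law
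\begin{equation}\label{mixture}
e^{-\sigma}Q + (1 - e^{-\sigma})\,Q * U_2.
\end{equation}
The distance of $Q * U_2$ from uniform equals that of the abelianized walk at time $t$. Since $t/(rp^2) \gg r^{1/4}$, (\ref{upper_bound_lemma}) and (\ref{torus_gap}) give
\begin{equation}
4\|Q * U_2 - U\|_{\TV}^2 \leq \Biggl(1 + 2\sum_{j \geq 1}\exp\left(-\frac{4tj^2}{rp^2}\right)\Biggr)^r - 1 = o(1).
\end{equation}
On the other hand, w.h.p. the walk defining $Q$ makes at most $2t$ steps. It then lies in a fixed set of size at most
\begin{equation}
(2r+1)^{2t} = \exp\left(O_\sigma(r^{7/4}\log r)\right) = o(|G|).
\end{equation}
Thus $\|Q - U\|_{\TV} \to 1$, and (\ref{mixture}) gives $d(\sigma r^{7/4}) \to e^{-\sigma}$.

It follows that $\tmix \sim r^{7/4}\log 4$, so the product condition holds. By monotonicity of $d$, we also have $d(s\,\tmix) \to 4^{-s}$ for every $s>0$. \qed

\end{document}
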